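\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Conical Representations by Restriction to a Torus]{Conical Representations of Direct Limits\\ by Restriction to a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

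\begin{abstract}
We give a short proof of the classification, due to Dawson and \'Olafsson, of the unitary conical representations for admissible direct limits of Riemannian symmetric spaces. It rests on one finite-dimensional identity, which recovers the matrix coefficient of two $MN$-fixed vectors from the action of a torus. This identity determines the irreducible conical representations and decomposes all others into direct integrals, with no assumption of propagation. For propagated limits, a norm estimate then identifies the smooth conical representations.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian symmetric space $G/K$ of noncompact type comes with a compact dual $U/K$ and a space of horocycles $G/MN$. The representations attached to the horocycle space are the conical ones, which have an $MN$-fixed vector. Helgason \cite{He1,He2} showed that an irreducible finite-dimensional representation is conical exactly when it is spherical, and he described the highest weights that occur.

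Part of this theory has been carried over to direct limits $U_\infty/K_\infty=\varinjlim U_n/K_n$. Limits of highest-weight representations along propagated systems were studied by Wolf \cite{W} and by \'Olafsson and Wolf \cite{OW}, and the question of when they remain spherical was answered in \cite{DOW}. Hilgert and \'Olafsson \cite{HO} introduced the admissibility condition under which the groups $M_nN_n$ also have a limit.

The unitary conical representations of $U_\infty$ were classified by Dawson and \'Olafsson \cite{DO}; see also the thesis \cite{D}. Their main classification theorem \cite[Theorem~5.2]{DO} splits a conical representation along the $U_n$-types of its conical vector and identifies the irreducible ones. They complete the picture by showing that every conical representation is a multiplicity-free direct integral of highest-weight representations \cite[Section~6]{DO}, and that a smooth one is a direct sum \cite[Theorem~5.7]{DO}. Their proofs, the only ones we know of, follow the $U_n$-isotypic decompositions from level to level along a tree of weights.

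In this paper we prove all of these results by working with the abelian group $T_\infty=\exp(i\ga_\infty)$. On $M_\infty N_\infty$-fixed vectors, the isotypic projections of all the groups $U_n$ are weight projections for this one group, and the matrix coefficients for $T_\infty$ determine those for $U_\infty$. The main classification theorem then comes down to the orthogonality of distinct weight spaces. The disintegration comes down to the equality of two positive-definite functions. No result of \cite{DO} is assumed.

Several of the ingredients are not new. Lemma~\ref{identity} is an elementary consequence of Helgason's theorem and contains \cite[Lemma~2.5]{DO}. The measure and the measurable field in Section~5 are those of \cite{DO}. Bounding weights by conjugating into a fixed subgroup is the idea of \cite[Theorem~4.12]{DO}, which extends \cite[Proposition~3.14]{NRW}. The principle that a generating space of extremal vectors controls a representation underlies Neeb's holomorphic induction \cite{N} and the ground state representations of Neeb and Russo \cite{NR}. For direct limits of compact groups, the latter paper also treats examples by reducing to a limit of tori and applying a Bochner theorem. We use this principle in an elementary form that needs neither theory.

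Section~2 contains the finite-dimensional identity. Section~3 sets up the direct limits and their highest-weight representations. The main classification theorem is proved in Section~4. Section~5 treats disintegration and smoothness, and Section~6 compares the argument with the original one.

\section{Finite-Dimensional Riemannian Symmetric Spaces}

\subsection{Basic Definitions}
Let $U$ be a compact, connected, simply-connected Lie group with an involution $\theta$, and put $K=U^\theta$. Write $\gu=\gk\oplus i\gp$ for the eigenspace decomposition, and let $G\subseteq U_\C$ be the analytic subgroup with Lie algebra $\fg=\gk\oplus\gp$. We take $G/K$ to be of noncompact type, so that $\gk=[\gp,\gp]$.

Choose a maximal abelian subspace $\ga\subseteq\gp$ and a system of positive restricted roots, with corresponding nilpotent subgroup $N\subseteq G$. Put
\[
M=Z_K(\ga),\qquad T=\exp(i\ga)\subseteq U .
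\]
Let $\Sigma_0$ be the system of nonmultipliable restricted roots and $\Psi$ its set of simple roots. For $\alpha\in\Sigma_0$ define $H_\alpha\in\ga$ by $\mu(H_\alpha)=\langle\mu,\alpha\rangle/\langle\alpha,\alpha\rangle$ for $\mu\in\ga^*$, and set
\[
\Lambda^+=\{\mu\in\ga^*\mid \mu(H_\alpha)\in\Z_{\geq0}\text{ for all }\alpha\in\Psi\}.
\]

A finite-dimensional representation of $U$ has a unique holomorphic extension to $U_\C$. Hence $MN$ acts on the $U$-finite vectors of any unitary representation of $U$, and $U$-intertwining operators commute with this action. Inner products are linear in the first variable.

We rely on two classical theorems.

\begin{theorem}[Cartan--Helgason {\cite[Ch.~V, Theorem~4.1]{He2}}; Helgason {\cite[p.~79]{He1}}]\label{helgason}
The irreducible unitary representations of $U$ with a nonzero $MN$-fixed vector are parametrized, up to equivalence, by their highest $\ga$-weights, which range over $\Lambda^+$. In the representation $(\pi_\mu,V_\mu)$ with highest weight $\mu$, the $MN$-fixed vectors are the multiples of a unit vector $e_\mu$ of weight $\mu$.
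\end{theorem}

\begin{theorem}[Gelfand--Naimark--Segal {\cite[Theorem~C.4.10]{BHV}}]\label{gns}
Every continuous positive-definite function on a topological group has the form $g\mapsto\langle\pi(g)v,v\rangle$ for a unitary representation $\pi$ with cyclic vector $v$. The function determines the pair $(\pi,v)$ up to unitary equivalence.
\end{theorem}

\subsection{Matrix Coefficients of $MN$-Fixed Vectors}
For $\mu\in\Lambda^+$ put $\varphi_\mu(g)=\langle\pi_\mu(g)e_\mu,e_\mu\rangle$. If $(\pi,\cH)$ is a unitary representation of $U$ and $x\in\cH$, let $x_\mu$ be the orthogonal projection of $x$ onto the weight space
\[
\{y\in\cH\mid \pi(\exp iH)y=e^{i\mu(H)}y\text{ for all }H\in\ga\}.
\]
Thus $x_\mu$ is defined in terms of $T$ alone.

\begin{lemma}\label{identity}
Let $x,y\in\cH$ be $U$-finite and $MN$-fixed. Then $x=\sum_{\mu\in\Lambda^+}x_\mu$, with finitely many nonzero terms. Each $x_\mu$ is $U$-finite and $MN$-fixed, and it is the isotypic component of $x$ of type $\pi_\mu$. Moreover,
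\begin{equation}\label{key}
\langle\pi(g)x,y\rangle=\sum_{\mu\in\Lambda^+}\varphi_\mu(g)\,\langle x_\mu,y\rangle\qquad(g\in U).
\end{equation}
The vectors $x_\mu$ span the same space as the orbit $\pi(T)x$.
\end{lemma}

\begin{proof}
Split the finite-dimensional representation generated by $x$ and $y$ into orthogonal irreducible summands. The components of $x$ and $y$ in a given summand are $MN$-fixed. By Theorem~\ref{helgason}, either both vanish, or the summand is a copy of some $V_\mu$ and they are multiples $ae_\mu$ and $be_\mu$. For such a pair the assertions up to \eqref{key} are clear, both sides of \eqref{key} being $a\bar b\,\varphi_\mu(g)$. Now add over the summands.

The last assertion follows from $\pi(\exp iH)x=\sum_\mu e^{i\mu(H)}x_\mu$ and the linear independence of distinct characters.
\end{proof}

\section{Direct Limits of Groups and Symmetric Spaces}

\subsection{Admissible Direct Limits}
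Let $U_1\subseteq U_2\subseteq\cdots$ be groups as in Section~2, with $\theta_{n+1}|_{U_n}=\theta_n$ and $\ga_n\subseteq\ga_{n+1}$. An index $n$ marks the objects attached to $U_n$. We write $U_\infty$, $\ga_\infty$ and $T_\infty$ for the unions of the $U_n$, $\ga_n$ and $T_n$. The group $T_\infty$ is abelian. Continuity on $U_\infty$ means continuity on every $U_n$.

From now on the system is assumed to be \textbf{admissible}:
\[
M_nN_n\subseteq M_{n+1}N_{n+1}\quad\text{for all }n.
\]
The further assumption of propagation, which is made in \cite{DO}, will enter only in Section~\ref{smoothsection}.

\subsection{Highest-Weight Representations}
Let $\eta\in\Lambda_{n+1}^+$ and $\mu=\eta|_{\ga_n}$. The vector $e_\eta$ is $M_nN_n$-fixed and has $\ga_n$-weight $\mu$. Applying Lemma~\ref{identity} to $U_n$ with $x=y=e_\eta$, we get
\[
\mu\in\Lambda_n^+\qquad\text{and}\qquad\varphi_\eta|_{U_n}=\varphi_\mu .
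\]
We may therefore form $\Lambda_\infty^+=\varprojlim\Lambda_n^+\subseteq\ga_\infty^*$. For $\lambda\in\Lambda_\infty^+$ put $\lambda_n=\lambda|_{\ga_n}$. The functions $\varphi_{\lambda_n}$ fit together to a continuous positive-definite function $\varphi_\lambda$ on $U_\infty$. Let $(\pi_\lambda,\cH_\lambda)$ be the associated representation, with cyclic unit vector $e_\lambda$.

By the uniqueness in Theorem~\ref{gns}, the vector $e_\lambda$ generates under $U_n$ a copy of $V_{\lambda_n}$, in which it corresponds to $e_{\lambda_n}$. So $\cH_\lambda$ is the completion of $\varinjlim V_{\lambda_n}$, and $\pi_\lambda$ is the usual \textbf{highest-weight representation} with highest weight $\lambda$.

\section{Conical Representations for Admissible Direct Limits}

\subsection{Definition of Conical Representations}
Let $(\pi,\cH)$ be a unitary representation of $U_\infty$. We write $\cC(\pi)$, or $\cH^{M_\infty N_\infty}$, for the space of vectors that are $U_n$-finite and $M_nN_n$-fixed for every $n$. For $x\in\cH$, let $[x]$ be the closed span of $\pi(U_\infty)x$.

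\begin{definition}[{\cite[Definition~5.1]{DO}}]
The representation $\pi$ is \textbf{conical} if $\cH=[v]$ for some nonzero $v\in\cC(\pi)$. Such a $v$ is called a \textbf{conical vector}.
\end{definition}

A bounded intertwining operator from $\pi$ to $\pi'$ maps $\cC(\pi)$ into $\cC(\pi')$ and commutes with the weight projections. The next lemma passes from $U_\infty$ to $T_\infty$.

\begin{lemma}\label{torus}
Let $x,y\in\cC(\pi)$.
\begin{enumerate}
\item The orbit $\pi(T_\infty)x$ lies in $\cC(\pi)$, and $x_\mu\in\cC(\pi)\cap[x]$ for all $n$ and all $\mu\in\Lambda_n^+$.
\item If $y\perp\pi(T_\infty)x$, then $y\perp[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in T_\infty$. For all large $k$ we have $t\in T_k$, and Lemma~\ref{identity} shows that $\pi(t)x$ is $U_k$-finite and $M_kN_k$-fixed. These groups increase with $k$, so $\pi(t)x\in\cC(\pi)$. Every $x_\mu$ lies in the span of $\pi(T_\infty)x$, which gives the rest of (1). For the same reason, the hypothesis of (2) makes the right side of \eqref{key} vanish on every $U_n$.
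\end{proof}

\subsection{Classification of Conical Representations}
For a conical vector $v$ put
\[
\Gamma_n(\pi,v)=\{\mu\in\Lambda_n^+\mid v_\mu\neq0\}.
\]
By Lemma~\ref{identity}, this set is finite and $v_\mu$ is the $U_n$-isotypic component of $v$ of type $\mu$. The notation thus agrees with that of \cite{DO}. Parts (1)--(4) below are \cite[Theorem~5.2]{DO}, without the assumption of propagation.

\begin{theorem}\label{main}
Let $(\pi,\cH)$ be a conical representation of $U_\infty$ with conical vector $v$, and let $n\geq1$.
\begin{enumerate}
\item For $\mu\in\Gamma_n(\pi,v)$, the representation on $[v_\mu]$ is conical with conical vector $v_\mu$.
\item There is an orthogonal decomposition into mutually disjoint representations
\[
\cH=\bigoplus_{\mu\in\Gamma_n(\pi,v)}[v_\mu].
\]
\item If $\pi$ is irreducible, then $\pi\cong\pi_\lambda$ for some $\lambda\in\Lambda_\infty^+$.
\item If $\pi$ is irreducible, then the space $\cH^{M_\infty N_\infty}$ is one-dimensional.
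\end{enumerate}
Conversely, the representations $\pi_\lambda$, $\lambda\in\Lambda_\infty^+$, are conical, irreducible and pairwise inequivalent.
\end{theorem}

\begin{proof}
Part (1) is contained in Lemma~\ref{torus}(1).

For (2), let $\mu\neq\nu$ in $\Gamma_n(\pi,v)$. Since $T_\infty$ is abelian, all vectors in $\pi(T_\infty)v_\mu$ have $\ga_n$-weight $\mu$. By Lemma~\ref{torus}(2), every $y\in\cC(\pi)$ of $\ga_n$-weight $\nu$ is therefore orthogonal to $[v_\mu]$. Taking $y=v_\nu$ gives $[v_\nu]\perp[v_\mu]$. Taking $y=Sv_\nu$, for a bounded intertwining operator $S:[v_\nu]\to[v_\mu]$, gives $Sv_\nu=0$ and hence $S=0$. The sum of the spaces $[v_\mu]$ is closed, invariant and contains $v$, so it equals $\cH$.

If $\pi$ is irreducible, then by (2) each $\Gamma_k(\pi,v)$ is a single point. So $v$ is a weight vector for $\ga_\infty$, of some weight $\lambda\in\Lambda_\infty^+$. Then \eqref{key} reads $\langle\pi(g)v,v\rangle=\|v\|^2\varphi_\lambda(g)$, and Theorem~\ref{gns} gives (3).

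Finally, let $\lambda\in\Lambda_\infty^+$ be arbitrary. By construction, $e_\lambda$ is a conical vector for $\pi_\lambda$ and an eigenvector for $T_\infty$. By Lemma~\ref{torus}(2), a vector of $\cC(\pi_\lambda)$ orthogonal to $e_\lambda$ is zero. Hence $\cC(\pi_\lambda)=\C e_\lambda$. This proves (4), and it shows that $\pi_\lambda$ determines $\lambda$. It also shows that an operator commuting with $\pi_\lambda$ acts by a scalar on the cyclic vector $e_\lambda$, and so on all of $\cH_\lambda$. Thus $\pi_\lambda$ is irreducible.
\end{proof}

\section{Disintegration of Conical Representations}

\subsection{Direct Integrals of Highest-Weight Representations}
For $\mu\in\Lambda_n^+$, call $B_\mu=\{\lambda\in\Lambda_\infty^+\mid\lambda_n=\mu\}$ a \textbf{cylinder} of level $n$. The cylinders form a countable basis for the projective limit topology, and any two are nested or disjoint. A finite complex Borel measure is therefore determined by its values on cylinders.

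Let $\cM$ be the set of nonzero finite positive Borel measures on $\Lambda_\infty^+$ that give positive mass to only finitely many cylinders of each level. The last condition says that the support is compact, or a tree set in the language of \cite{DO}.

For $g\in U_\infty$ consider the section $s_g(\lambda)=\pi_\lambda(g)e_\lambda$. The functions
\[
\lambda\mapsto\langle s_g(\lambda),s_h(\lambda)\rangle=\varphi_\lambda(h^{-1}g)
\]
are locally constant. Fix a countable set $E\subseteq U_\infty$ with $E\cap U_n$ dense in $U_n$ for all $n$. Then the vectors $s_g(\lambda)$, $g\in E$, are total in each $\cH_\lambda$. So the sections $s_g$ define a measurable field of Hilbert spaces \cite[Part~II, Ch.~1]{Dix}, in which a section $y$ is measurable when all the functions $\langle s_g(\cdot),y(\cdot)\rangle$ are. The group permutes the $s_g$, so it preserves measurability. For $m\in\cM$ we obtain a unitary representation
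\[
(\rho_m,\cK_m)=\left(\int^\oplus\pi_\lambda\,dm(\lambda),\ \int^\oplus\cH_\lambda\,dm(\lambda)\right),
\]
which is continuous by dominated convergence. Let $\be\in\cK_m$ be the section $\lambda\mapsto e_\lambda$.

\begin{theorem}[cf.\ {\cite[Theorems~6.1 and 6.2]{DO}}]\label{model}
Let $m\in\cM$. Then $\cC(\rho_m)=\{f\be\mid f\in L^2(m)\}$. For $f\in L^2(m)$ and $\mu\in\Lambda_n^+$,
\[
(f\be)_\mu=1_{B_\mu}f\be\qquad\text{and}\qquad[f\be]=\int^\oplus_{\{f\neq0\}}\cH_\lambda\,dm(\lambda).
\]
In particular, $\be$ is a conical vector for $\rho_m$.
\end{theorem}

\begin{proof}
The vector $x=1_{B_\mu}f\be$ satisfies $\langle\rho_m(g)x,x\rangle=\|x\|^2\varphi_\mu(g)$ for $g\in U_n$. By Theorem~\ref{gns}, it is zero or a multiple of $e_\mu$ in a copy of $V_\mu$. At each level $n$, the vector $f\be$ is a finite sum of these vectors. Hence $f\be\in\cC(\rho_m)$, and its weight components are as stated.

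Clearly the sections in $[f\be]$ vanish almost everywhere on $\{f=0\}$. Suppose that $y\perp[f\be]$. Since $(f\be)_\mu\in[f\be]$, we have
\[
0=\langle\rho_m(g)(f\be)_\mu,y\rangle=\int_{B_\mu}f(\lambda)\langle s_g(\lambda),y(\lambda)\rangle\,dm(\lambda)
\]
for every cylinder $B_\mu$ and every $g$. The integrand is in $L^1(m)$, so it vanishes almost everywhere. Letting $g$ run through $E$, we find that $y=0$ almost everywhere on $\{f\neq0\}$. This proves the formula for $[f\be]$, and in particular $[\be]=\cK_m$.

The space $L=\{f\be\mid f\in L^2(m)\}$ is closed, lies in $\cC(\rho_m)$, and contains $\rho_m(T_\infty)\be$. By Lemma~\ref{torus}(2), a vector of $\cC(\rho_m)$ orthogonal to $L$ is orthogonal to $[\be]$ and thus zero. So $\cC(\rho_m)=L$.
\end{proof}

\subsection{The Disintegration Theorem}
These direct integrals account for all conical representations.

\begin{theorem}[cf.\ {\cite[Theorem~6.4]{DO}}]\label{disintegration}
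Let $(\pi,\cH)$ be a conical representation with conical vector $v$. There is a unique $m\in\cM$ for which some unitary intertwining operator $\cH\to\cK_m$ sends $v$ to $\be$. It is given by
\begin{equation}\label{measure}
m(B_\mu)=\|v_\mu\|^2,
\end{equation}
and its support is $\Gamma(\pi,v)=\varprojlim\Gamma_n(\pi,v)$.
\end{theorem}

\begin{proof}
For $\mu\in\Lambda_n^+$, the weight component $v_\mu$ is the orthogonal sum of the $v_\eta$ with $\eta\in\Lambda_{n+1}^+$ and $\eta|_{\ga_n}=\mu$. By Kolmogorov's extension theorem, \eqref{measure} therefore defines a Borel measure of total mass $\|v\|^2$. A cylinder $B_\mu$ of level $n$ has positive mass exactly when $\mu\in\Gamma_n(\pi,v)$. Hence $m\in\cM$, and the support is as stated. For $g\in U_n$, identity \eqref{key} gives
\[
\langle\pi(g)v,v\rangle=\sum_{\mu\in\Lambda_n^+}\varphi_\mu(g)\|v_\mu\|^2=\int\varphi_\lambda(g)\,dm(\lambda)=\langle\rho_m(g)\be,\be\rangle .
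\]
Both $v$ and $\be$ are cyclic, so Theorem~\ref{gns} supplies the operator. Conversely, any such operator sends $v_\mu$ to $1_{B_\mu}\be$, which forces \eqref{measure}.
\end{proof}

\begin{corollary}[cf.\ {\cite[Theorem~5.4 and Corollary~6.5]{DO}}]\label{classes}
Let $m,m'\in\cM$.
\begin{enumerate}
\item We have $\rho_m\cong\rho_{m'}$ if and only if $m$ and $m'$ have the same null sets. In particular, $\Gamma(\pi):=\Gamma(\pi,v)$ does not depend on $v$.
\item The commutant of $\rho_m$ is $L^\infty(m)$, acting by multiplication. Hence conical representations are multiplicity-free.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{model}, the conical vectors of $\rho_m$ are the $f\be$ with $f\in L^2(m)$ nonzero almost everywhere. The measure \eqref{measure} of $f\be$ is $|f|^2m$. These measures are exactly the finite measures with the same null sets as $m$, so (1) follows from Theorem~\ref{disintegration}.

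If $S$ commutes with $\rho_m$, then $S\be=f\be$ for some $f\in L^2(m)$. Taking weight components gives $S(1_B\be)=1_Bf\be$, and so $\int_B|f|^2\,dm\leq\|S\|^2m(B)$, for every cylinder $B$. The inequality extends to open sets, which are disjoint unions of cylinders, and then to Borel sets by outer regularity. Thus $f\in L^\infty(m)$. Multiplication by $f$ commutes with $\rho_m$ and agrees with $S$ on the cyclic vector $\be$, so it equals $S$.
\end{proof}

\subsection{Smooth Conical Representations}\label{smoothsection}
A unitary representation of $U_\infty$ is \textbf{smooth} if every vector is smooth for every $U_n$. To recognize smoothness we use an estimate in the finite-dimensional setting of Section~2.

\begin{lemma}\label{norm}
Let $\mu\in\Lambda^+$ and $\beta\in\Sigma_0$, and let $\Psi'\subseteq\Psi$ be the component of the Dynkin diagram whose span contains $\beta$. Then
\[
\sum_{\alpha\in\Psi'}\mu(H_\alpha)\ \leq\ \|d\pi_\mu(H_\beta)\|\ \leq\ 6\sum_{\alpha\in\Psi'}\mu(H_\alpha).
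\]
\end{lemma}

\begin{proof}
The Weyl group orbit of $H_\beta$ contains $-H_\beta$ and a dominant element $H$. The Weyl group is realized in $K$, so both Hermitian operators $\pm d\pi_\mu(H_\beta)$ are unitarily conjugate to $d\pi_\mu(H)$. The largest eigenvalue of the latter is $\mu(H)$. Hence $\|d\pi_\mu(H_\beta)\|=\mu(H)$.

Now $2H$ is a positive coroot, so $H=\sum_{\alpha\in\Psi'}c_\alpha H_\alpha$ with integers $0\leq c_\alpha\leq6$. No $c_\alpha$ vanishes. Otherwise, as $\Psi'$ is connected, some $\alpha$ with $c_\alpha=0$ would have a neighbor with positive coefficient, and then $\alpha(H)<0$. Both inequalities follow.
\end{proof}

Assume now that the system is \textbf{propagated}. This means that the diagram of $\Psi_{n+1}$ arises from that of $\Psi_n$ by adding vertices, possibly none, at the left end of each component. It is understood that the old vertices keep their vectors $H_\alpha$. In the dual form used in \cite[Section~4.4]{DO}, the fundamental weights at the old vertices restrict to the corresponding fundamental weights on $\ga_n$, and those at the new vertices restrict to $0$.

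Put $r_n=\dim\ga_n$. We can then number the vectors $H_\alpha$, $\alpha\in\Psi_n$, as $H_1,\dots,H_{r_n}$, with $H_j$ independent of $n$. Every component of $\Psi_n$ contains one of the first $r_1$ vertices. For $\mu\in\Lambda_n^+$ and $\lambda\in\Lambda_\infty^+$ put
\[
|\mu|=\sum_{j\leq r_n}\mu(H_j),\qquad|\lambda|=\sum_j\lambda(H_j)=\sup_n|\lambda_n| .
\]
Thus $|\lambda|$ is the sum of the coefficients of $\lambda$ in the fundamental weights.

\begin{theorem}[cf.\ {\cite[Theorem~5.7]{DO}}]\label{smooth}
For a propagated admissible system, a conical representation $\pi$ is smooth if and only if $|\lambda|$ is bounded on $\Gamma(\pi)$. Up to equivalence, the smooth conical representations are exactly the direct sums
\[
\bigoplus_{\lambda\in A}\pi_\lambda,\qquad\emptyset\neq A\subseteq\Lambda_\infty^+,\quad\sup_{\lambda\in A}|\lambda|<\infty .
\]
Each summand is irreducible and smooth.
\end{theorem}

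\begin{proof}
Suppose that $\pi$ is smooth. Each $d\pi(H_j)$ is symmetric and everywhere defined, hence bounded by the Hellinger--Toeplitz theorem. If $\lambda\in\Gamma(\pi)$, then $\pi|_{U_n}$ contains $\pi_{\lambda_n}$. Lemma~\ref{norm} gives
\[
|\lambda_n|\leq\sum_{j\leq r_1}\|d\pi(H_j)\|,
\]
and the right side depends on neither $n$ nor $\lambda$.

Conversely, suppose that $|\lambda|\leq C$ on $\Gamma(\pi)$. Let $v$ be a conical vector, with measure $m$. Put $D_k=\Span\pi(U_k)v$ and $D=\bigcup_kD_k$. If $\pi_\mu$ is a constituent of $D_k$, then $m(B_\mu)>0$, so $B_\mu$ meets $\Gamma(\pi)$ and $|\mu|\leq C$. By Lemma~\ref{norm}, each $H_j$ acts on $D$ with norm at most $6C$. The elements of $(\gu_n)_\C$ that act boundedly on $D$ form an $\Ad(K_n)$-invariant complex subalgebra. It contains $\ga_n$, hence $\gp_n=\Ad(K_n)\ga_n$, and hence $\gk_n=[\gp_n,\gp_n]$. So for $X\in\gu_n$ the operator $d\pi(X)$ extends from the dense subspace $D$ to a bounded operator. The identity $\pi(\exp X)=e^{d\pi(X)}$ holds on $D_k$ for $k\geq n$, and therefore on $\cH$. Thus $\pi$ is smooth.

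The set $F_C=\{\lambda\in\Lambda_\infty^+\mid|\lambda|\leq C\}$ is countable, since its elements correspond to finitely supported integer sequences $(\lambda(H_j))_j$. The measure of a smooth conical representation is therefore atomic, and Theorem~\ref{disintegration} gives a direct sum over its atoms. On the other hand, $F_C$ is closed and meets only finitely many cylinders of each level. So if $\emptyset\neq A\subseteq F_C$, any summable positive masses on $A$ define a measure $m\in\cM$ supported in $F_C$. Then $\rho_m\cong\bigoplus_{\lambda\in A}\pi_\lambda$ is conical and smooth. The last assertion follows from Theorem~\ref{main} and the case $A=\{\lambda\}$.
\end{proof}

In infinite rank this also exhibits the nonsmooth representations found in \cite{DO}. For example, let $m$ make the coordinates $\lambda(H_j)$ independent and uniform on $\{0,1\}$. Then $m\in\cM$ has no atoms. By Corollary~\ref{classes}(2), the conical representation $\rho_m$ has no irreducible subrepresentation, and so it is not smooth.

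\section{Closing Remarks}

Passing to the torus removes several steps of the original argument. Lemmas~\ref{identity} and~\ref{torus} take the place of the two lemmas on cyclic subspaces, the restriction theorem \cite[Lemmas~2.5, 2.6 and Theorem~4.18]{DO}, and the comparison of isotypic decompositions at different levels. In Theorem~\ref{model} the $M_\infty N_\infty$-fixed vectors are found by one orthogonal projection. There is no need to prove that they are locally finite in almost every fiber, which is done in \cite{DO} by a measurable Gram--Schmidt process, or to disintegrate the Lie algebra action. Theorem~\ref{disintegration} needs no direct system of intertwining operators. In Theorem~\ref{smooth}, countability replaces the search for an unbranched path in the tree and the appeal to Zorn's lemma.

We have not revisited the parts of \cite{DO} that lie outside the classification. These include the admissibility of the classical direct limits, the transfer of smooth representations to $G_\infty$ by the unitary trick, and the comparison with spherical representations, which rests on \cite{DOW}. None of them is used above.

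\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{D} M.~Dawson, \emph{Conical Representations for Direct Limits of Riemannian Symmetric Spaces}, Ph.D. dissertation, Louisiana State University, 2014.

\bibitem{DO} M.~Dawson and G.~\'Olafsson, \emph{Conical representations for direct limits of symmetric spaces}, Math. Z. \textbf{286} (2017), 1375--1419. Numbering refers to arXiv:1511.07045.

\bibitem{DOW} M.~Dawson, G.~\'Olafsson and J.~A.~Wolf, \emph{Direct systems of spherical functions and representations}, J. Lie Theory \textbf{23} (2013), 711--729.

\bibitem{Dix} J.~Dixmier, \emph{Von Neumann Algebras}, North-Holland, 1981.

\bibitem{He1} S.~Helgason, \emph{A duality for symmetric spaces with applications to group representations}, Adv. Math. \textbf{5} (1970), 1--154.

\bibitem{He2} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

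\bibitem{HO} J.~Hilgert and G.~\'Olafsson, \emph{The Radon transform and its dual for limits of symmetric spaces}, arXiv:1310.3668.

\bibitem{NRW} L.~Natarajan, E.~Rodr\'{\i}guez-Carrington and J.~A.~Wolf, \emph{The Bott--Borel--Weil theorem for direct limit groups}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4583--4622.

\bibitem{N} K.-H.~Neeb, \emph{Holomorphic realization of unitary representations of Banach--Lie groups}, arXiv:1011.1210.

\bibitem{NR} K.-H.~Neeb and F.~G.~Russo, \emph{Ground state representations of topological groups}, arXiv:2108.00757.

\bibitem{OW} G.~\'Olafsson and J.~A.~Wolf, \emph{Weyl group invariants and application to spherical harmonic analysis on symmetric spaces}, arXiv:0901.4765.

\bibitem{W} J.~A.~Wolf, \emph{Infinite dimensional multiplicity free spaces I: Limits of compact commutative spaces}, arXiv:0801.3869.

\end{thebibliography}

\end{document}
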